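\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[An elementary construction of Steiner representations]
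{An elementary construction of Steiner representations of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\{f=0\}$ be an integral hypersurface in $\p{n+1}$, $n\ge2$. Antonelli and Casnati deduced from Beilinson's theorem that every locally Cohen--Macaulay linear sheaf $\cE$ on $X$, in particular every locally Cohen--Macaulay instanton sheaf, is the cokernel of a morphism $\varphi\colon\cG(-1)\to\cF^\vee$ with $\cG,\cF$ Steiner bundles and $\det(\varphi)=f^{\rk(\cE)}$. We give a short elementary proof: both terms of the resolution are kernels obtained from the evaluation map of a single extension of $\cE$. We also treat the converse and the pfaffian case.
\end{abstract}

\maketitle

\section{Introduction}
It is an old problem to write the equation $f$ of a hypersurface $X\subseteq\p{n+1}$, or a power of it, as a determinant. For matrices of linear forms the problem is governed by Ulrich sheaves on $X$, which arise as their cokernels: see \cite[Proposition 1.11]{Bea}. In \cite{AC2} Antonelli and Casnati extend this correspondence to the instanton sheaves of \cite{AC1} and, more generally, to linear sheaves. We recall their terminology.

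\begin{definition}
\label{dLinear}
Let $\cO_P(H)$ be an ample, globally generated line bundle on an irreducible projective scheme $P$ of dimension $N\ge2$.

A coherent sheaf $\cA$ with non--zero generic stalk is \emph{$H$--linear} if
\begin{equation}
\label{Linear}
h^i\big(\cA(-(i+1)H)\big)=0\quad(0\le i\le N-2),\qquad
h^j\big(\cA(-jH)\big)=0\quad(j\ge2).
\end{equation}
Such a sheaf is \emph{$H$--Steiner} if $h^1\big(\cA(-H)\big)=0$. It is an \emph{$H$--instanton with quantum number $k$} if $h^1\big(\cA(-H)\big)=h^{N-1}\big(\cA(-NH)\big)=k$.
\end{definition}

On projective space we always use the hyperplane class, and $h$ denotes its restriction to $X$. Our purpose is to give a simpler proof of the main result of \cite{AC2}, namely \cite[Theorem 1.4 and Corollary 1.5]{AC2}.

\begin{theorem}
\label{tMain}
Let $n\ge2$ and let $X\subseteq\p{n+1}$ be defined by an irreducible form $f$ of degree $d$.

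Every locally Cohen--Macaulay $h$--linear sheaf $\cE$ on $X$ has a resolution
\begin{equation}
\label{seqMain}
0\lra\cG(-1)\overset{\varphi}{\lra}\cF^\vee\overset{q}{\lra}\cE\lra0
\end{equation}
with $\cG$ and $\cF$ Steiner bundles of equal rank on $\p{n+1}$ and $\det(\varphi)=f^{\rk(\cE)}$. Moreover,
\begin{equation}
\label{Charges}
h^n\big(\cF(-n-1)\big)=h^1\big(\cE(-h)\big),\qquad
h^n\big(\cG(-n-1)\big)=h^{n-1}\big(\cE(-nh)\big).
\end{equation}
\end{theorem}

\begin{corollary}
\label{cMain}
If, in addition, $\cE$ is an $h$--instanton with quantum number $k$, then
$$
h^n\big(\cF(-n-1)\big)=h^n\big(\cG(-n-1)\big)=k,\qquad \rk(\cF)=\rk(\cG)=\rk(\cE)d+2k.
$$
\end{corollary}

The proof in \cite{AC2}, the only earlier one we know of, applies the strong form of Beilinson's theorem to the cohomology table of $\cE$. This gives a complex built from $\cO$, $\cO(-1)$, $\Omega^1(1)$ and $\Omega^n(n)$, and $\cF$ and $\cG$ are extracted from its two halves.

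We argue as follows. The only group that prevents $\cE$ from being $0$--regular is $W:=H^1\big(\cE(-h)\big)$. The universal extension $\cM$ of $W\otimes\cO_{\p{n+1}}(1)$ by $\cE$ kills this group, so $\cM$ is globally generated, and we take
\begin{align*}
\cG(-1)&=\ker\big(H^0(\cM)\otimes\cO_{\p{n+1}}\to\cM\big),\\
\cF^\vee&=\ker\big(H^0(\cM)\otimes\cO_{\p{n+1}}\to W\otimes\cO_{\p{n+1}}(1)\big).
\end{align*}
The verification needs only the cohomology of line bundles on $\p{n+1}$, the global generation of $0$--regular sheaves and the Auslander--Buchsbaum formula. It uses no form of Beilinson's theorem, no bundles of differential forms and no splitting criterion.

Killing $H^1$ by an extension is an idea of Horrocks \cite{Hor}. Jardim and Martins \cite{JM} combine it with Horrocks' splitting criterion to characterize linear and Steiner \emph{bundles} on projective spaces without Beilinson's theorem. Kuznetsov \cite[Lemma 3.5]{Kuz} uses it to define the acyclic extension of an instanton. Closest to our construction, Casnati, Faenzi and Galluzzi \cite{CFG} extend an instanton on a cubic fourfold $X$ by copies of $\cO_X(h)$, in order to deform the result to an Ulrich bundle. Our observation is that the same extension, formed on the ambient space instead of $X$, yields both terms of \eqref{seqMain} at once. For the general link between partial regularity and linear monads see \cite[Section 3]{ES}.

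Section \ref{sGeneral} fixes the notation and recalls Mumford's lemma, and Section \ref{sSteiner} proves Theorem \ref{tMain} and Corollary \ref{cMain}. The last two sections are complements, on which those proofs do not depend. In Section \ref{sLinear} we prove the converse statement \cite[Theorem 1.2]{AC2}, with two small corrections explained in Remark \ref{rCorrections}.

\begin{theorem}
\label{tConverse}
Let $\cO_P(H)$ be an ample, globally generated line bundle on a smooth projective variety $P$ of dimension $N\ge3$. Let $\cG,\cF$ be $H$--linear bundles of rank $r$ and let
$$
\varphi\colon\cG(-H)\lra\cF^{U,H}:=\cF^\vee((N+1)H+K_P)
$$
be injective. Assume that the reduced degeneracy locus $X$ of $\varphi$ is irreducible and that $\cE:=\coker(\varphi)$ is an $\cO_X$--module, and put $h:=H\vert_X$.

Then $\dim(X)=N-1$, the sheaf $\cE$ is locally Cohen--Macaulay and $h$--linear, and
\begin{gather*}
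k:=h^1\big(\cE(-h)\big)=h^{N-1}\big(\cF(-NH)\big),\\
k':=h^{N-2}\big(\cE(-(N-1)h)\big)=h^{N-1}\big(\cG(-NH)\big),\\
rH^N=\rk(\cE)h^{N-1}+k+k'-h^1\big(\cF(-H)\big)-h^1\big(\cG(-H)\big).
\end{gather*}
\end{theorem}

In Section \ref{sPfaffian} we recover the self--dual version \cite[Theorem 1.8]{AC2} of Theorem \ref{tMain}, together with its application to smooth surfaces in $\p3$.

\begin{theorem}
\label{tPfaffian}
Let $X$ and $\cE$ be as in Corollary \ref{cMain}, and let $\varepsilon=\pm1$.

If an $\varepsilon$--symmetric bilinear form induces an isomorphism $\eta\colon\cE\to\cE^\vee((d-1)h)$, then in \eqref{seqMain} one can take $\cG=\cF$ and $\varphi^\vee(-1)=\varepsilon\varphi$.
\end{theorem}

\section{Notation and first results}
\label{sGeneral}
The ground field is algebraically closed, of any characteristic unless stated otherwise. We write $\cO$ for $\cO_{\p{n+1}}$ and identify a sheaf on $X$ with its direct image on the ambient variety. However, $\rk(\cE)$ and $\cE^\vee$ always denote the rank and the dual on $X$. Determinants and pfaffians of morphisms of bundles are forms defined up to a non--zero constant.

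A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish. Thus $\cO(-t)$ is acyclic for $1\le t\le n+1$.

The following is Mumford's lemma \cite[Lecture 14]{Mum} with its usual variants. We include the standard proof. Only assertion (3) is used in Section \ref{sSteiner}.

\begin{proposition}
\label{pMumford}
Let $\cO_P(H)$ be an ample, globally generated line bundle on a projective scheme $P$, let $\cA$ be a coherent sheaf and let $m\ge0$.
\begin{enumerate}
\item If $h^j\big(\cA(-jH)\big)=0$ for all $j\ge m$, then $h^j\big(\cA(-tH)\big)=0$ for $j\ge m$ and $t\le j$.
\item If $h^i\big(\cA(-(i+1)H)\big)=0$ for all $i\le m$, then $h^i\big(\cA(-tH)\big)=0$ for $i\le m$ and $t>i$.
\item If $\cA$ is $0$--regular, i.e. $h^j\big(\cA(-jH)\big)=0$ for all $j\ge1$, then $\cA$ is globally generated.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $U:=H^0\big(\cO_P(H)\big)$. The Koszul complex of the surjection $U\otimes\cO_P\to\cO_P(H)$ is locally split, so we have finite exact sequences
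\begin{gather*}
\cdots\lra\wedge^2U\otimes\cA(-H)\lra U\otimes\cA\lra\cA(H)\lra0,\\
0\lra\cA(-H)\lra U^\vee\otimes\cA\lra\wedge^2U^\vee\otimes\cA(H)\lra\cdots.
\end{gather*}
By the first one, the hypothesis of (1) passes from $\cA$ to $\cA(H)$. By the second one, the hypothesis of (2) passes from $\cA$ to $\cA(-H)$. Induction gives (1) and (2).

If $\cA$ is $0$--regular, the first sequence also shows that $U\otimes H^0(\cA)\to H^0\big(\cA(H)\big)$ is onto. By (1) the same applies to $\cA(tH)$ for all $t\ge0$. Hence the image of $H^0(\cA)\otimes\cO_P(tH)\to\cA(tH)$ contains all global sections, and these generate $\cA(tH)$ for $t\gg0$. Twisting back gives (3).
\end{proof}

\section{Steiner resolutions of linear sheaves}
\label{sSteiner}
In this section we carry out the construction described in the introduction.

\begin{proof}[Proof of Theorem \ref{tMain}]
\emph{The extension.} Put $W:=H^1\big(\cE(-1)\big)$. Under the isomorphism $\Ext^1_{\p{n+1}}\big(W\otimes\cO(1),\cE\big)\cong\Hom(W,W)$, the identity of $W$ corresponds to an extension
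$$
0\lra\cE\lra\cM\lra W\otimes\cO(1)\lra0
$$
whose twist by $\cO(-1)$ has bijective connecting map $W\to H^1\big(\cE(-1)\big)$. Since $H^0\big(\cE(-1)\big)=H^1(\cO)=0$, we get $H^0\big(\cM(-1)\big)=H^1\big(\cM(-1)\big)=0$. For $2\le t\le n+1$ the sheaf $\cO(1-t)$ is acyclic, so $\cM(-t)$ and $\cE(-t)$ have the same cohomology. The linearity of $\cE$ therefore gives
\begin{equation}
\label{VanishM}
h^i\big(\cM(-i-1)\big)=0\quad(0\le i\le n-2),\qquad h^j\big(\cM(-j)\big)=0\quad(j\ge1).
\end{equation}
In particular $\cM$ is $0$--regular, hence globally generated.

\smallskip
\emph{The two kernels.} Put $V:=H^0(\cM)$. Define $\cG$ by the evaluation sequence
\begin{equation}
\label{seqG}
0\lra\cG(-1)\lra V\otimes\cO\lra\cM\lra0.
\end{equation}
The composition $V\otimes\cO\to\cM\to W\otimes\cO(1)$ is a surjection of bundles. Its kernel is thus a bundle, which we write as $\cF^\vee$, and dualizing gives
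\begin{equation}
\label{seqF}
0\lra W^\vee\otimes\cO(-1)\lra V^\vee\otimes\cO\lra\cF\lra0.
\end{equation}
Now $\cF^\vee$ is the preimage of $\cE\subseteq\cM$ in $V\otimes\cO$. So it contains $\cG(-1)$, with quotient $\cE$. This is sequence \eqref{seqMain}, with $\varphi$ the inclusion.

The sheaf $\cE$ is locally Cohen--Macaulay with support $X$, so it has depth $n$ at every closed point $x\in X$. By the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH}, its projective dimension over $\cO_x$ is $(n+1)-n=1$. Hence $\cG$ is locally free too. As $\cE$ is a non--zero torsion sheaf on $\p{n+1}$, the ranks of $\cF$ and $\cG$ are equal and positive.

\smallskip
\emph{The Steiner conditions.} For $1\le t\le n+1$ the sheaf $\cO(-t)$ is acyclic, so \eqref{seqF} and \eqref{seqG} give, for all $i$,
$$
H^i\big(\cF(-t)\big)\cong W^\vee\otimes H^{i+1}\big(\cO(-t-1)\big),\qquad
H^{i+1}\big(\cG(-t-1)\big)\cong H^i\big(\cM(-t)\big).
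$$
The first group is $W^\vee$ for $(i,t)=(n,n+1)$ and is zero otherwise. Thus $\cF$ is Steiner and the first equality in \eqref{Charges} holds. The second isomorphism turns \eqref{VanishM} into
$$
h^i\big(\cG(-i-1)\big)=0\quad(1\le i\le n-1),\qquad h^j\big(\cG(-j)\big)=0\quad(j\ge2).
$$
Also $h^0\big(\cG(-1)\big)=h^1\big(\cG(-1)\big)=0$, because the evaluation map is bijective on global sections and $H^1(\cO)=0$. Thus $\cG$ is Steiner. Since $n\ge2$, we have
$$
h^n\big(\cG(-n-1)\big)=h^{n-1}\big(\cM(-n)\big)=h^{n-1}\big(\cE(-n)\big).
$$

\smallskip
\emph{The determinant.} The map $\varphi$ is invertible outside $X$, so $\det(\varphi)$ is a power of $f$. The local ring $R$ of $\p{n+1}$ at the generic point of $X$ is a discrete valuation ring, uniformized by a local equation $\pi$ of $X$. Over $R$ the cokernel of $\varphi$ is $(R/\pi)^{\oplus\rk(\cE)}$. So the Smith normal form of $\varphi$ has $\rk(\cE)$ diagonal entries equal to $\pi$ and the others equal to $1$. Hence $\det(\varphi)=f^{\rk(\cE)}$.
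\end{proof}

Sequence \eqref{seqF} exhibits $\cF$ as a Steiner bundle in the original sense of Dolgachev and Kapranov \cite{DK}, that is, as the cokernel of an injective matrix of linear forms. It is known that the two notions agree (see \cite{JM} and \cite[Corollary 4.3]{AC2}). One more evaluation map proves this, and so gives such a matrix for $\cG$ as well.

\begin{proposition}
\label{pMatrix}
Let $\cA$ be a Steiner bundle on $\p{n+1}$ and put $a:=h^n\big(\cA(-n-1)\big)$.

Then there is an exact sequence
$$
0\lra\cO(-1)^{\oplus a}\lra H^0(\cA)\otimes\cO\lra\cA\lra0.
$$
\end{proposition}
\begin{proof}
The bundle $\cA$ is $0$--regular, so its evaluation map is onto and has a locally free kernel $\cL(-1)$. As above, $h^0\big(\cL(-1)\big)=h^1\big(\cL(-1)\big)=0$ and $H^{i+1}\big(\cL(-t-1)\big)\cong H^i\big(\cA(-t)\big)$ for $1\le t\le n+1$. Hence $\cL$ is $0$--regular and $h^i\big(\cL(-i-1)\big)=0$ for $0\le i\le n$. By Serre duality, the latter vanishings say that $\cL^\vee$ is $0$--regular.

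Thus $\cL$ and $\cL^\vee$ are globally generated, and so $\det(\cL)\cong\cO$. Global sections of $\cL$ forming a basis at one point then form a basis everywhere. Therefore $\cL$ is trivial, of rank $h^{n+1}\big(\cL(-n-2)\big)=a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cMain}]
The first assertion is \eqref{Charges}. Proposition \ref{pMatrix} then gives $\det(\cF)\cong\det(\cG)\cong\cO(k)$. So $\det(\varphi)=f^{\rk(\cE)}$ has degree $\rk(\cG)-2k$.
\end{proof}

\section{Linear sheaves on degeneracy loci}
\label{sLinear}
In this section we prove the converse. Let $P$, $H$ and $N$ be as in Definition \ref{dLinear}. For a coherent sheaf $\cA$ on $P$ put
$$
\delta(\cA):=\sum_{p=0}^{N-1}(-1)^p\binom{N-1}{p}\chi\big(\cA(-(p+1)H)\big).
$$
This is a value of the $(N-1)$--th difference of the Hilbert polynomial of $\cA$, and it is additive on exact sequences.

\begin{proposition}
\label{pWindow}
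Let $\cA$ satisfy \eqref{Linear}.

If $1\le t\le N$ and $(i,t)\ne(1,1),(N-1,N)$, then $h^i\big(\cA(-tH)\big)=0$. Consequently $\delta(\cA)=h^{N-1}\big(\cA(-NH)\big)-h^1\big(\cA(-H)\big)$.
\end{proposition}
\begin{proof}
If $t\le i$, then $i\ge2$ and Proposition \ref{pMumford} (1) applies. If $t>i$, then $i\le N-2$ and Proposition \ref{pMumford} (2) applies.
\end{proof}

\begin{remark}
In \cite{AC1,AC2} an instanton $\cA$ is only required to be non--zero, rather than generically non--zero. This makes no difference. Indeed $\delta(\cA)=0$, so if the support of $\cA$ had dimension less than $N$, it would have dimension at most $N-2$. Proposition \ref{pMumford} (2) would then give $\chi\big(\cA(-tH)\big)=0$ for $t\gg0$, whence $\cA=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tConverse}]
The support $X$ of $\cE$ is the zero set of $\det(\varphi)\ne0$, so it has dimension $N-1$. The stalks of $\cE$ along $X$ have projective dimension one on $P$, so $\cE$ is locally Cohen--Macaulay by the Auslander--Buchsbaum formula.

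Serre duality gives $h^i\big(\cF^{U,H}(-tH)\big)=h^{N-i}\big(\cF(-(N+1-t)H)\big)$. Hence $\cF^{U,H}$ is $H$--linear and $\delta(\cF^{U,H})=-\delta(\cF)$. For $1\le t\le N-1$ apply Proposition \ref{pWindow} to the first two terms of
$$
0\lra\cG(-(t+1)H)\lra\cF^{U,H}(-tH)\lra\cE(-th)\lra0.
$$
The first term is acyclic unless $t=N-1$, when only its $H^{N-1}$ can be non--zero. The second is acyclic unless $t=1$, when only its $H^1$ can be non--zero. These values of $t$ are distinct since $N\ge3$. So $\cE$ is $h$--linear, with the stated values of $k$ and $k'$.

Finally, the leading terms of the Hilbert polynomials give $\delta(\cE)=\rk(\cE)h^{N-1}$ and $\delta(\cG)-\delta\big(\cG(-H)\big)=rH^N$. By additivity,
$$
\rk(\cE)h^{N-1}=\delta(\cF^{U,H})-\delta\big(\cG(-H)\big)=rH^N-\delta(\cF)-\delta(\cG).
$$
By Proposition \ref{pWindow} this is the last formula of the statement.
\end{proof}

\begin{remark}
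\label{rCorrections}
Theorem \ref{tConverse} differs in two points from the arXiv version of \cite[Theorem 1.2]{AC2}. Neither affects Theorem \ref{tMain}.

First, we assume that $\cE$ is an $\cO_X$--module. This is automatic when the divisor of $\det(\varphi)$ is reduced, but not in general: the cokernel of $\left(\begin{smallmatrix}x_0&x_1\\0&x_0\end{smallmatrix}\right)$ on $\p3$ is not annihilated by $x_0$.

Second, $h^1\big(\cG(-H)\big)$ appears there with a plus sign. As a check, three general vector fields on complex $\p3$ define a map $\Omega^1_{\p3}\to\cO_{\p3}^{\oplus3}$ whose cokernel is a line bundle on a smooth quartic. Here $\cG=\Omega^1_{\p3}(1)$, and our formula reads $3=4-1$.
\end{remark}

\section{Steiner pfaffian representations}
\label{sPfaffian}
In this section we symmetrize the resolution. The strategy, which is to compare it with its transpose, is that of \cite[Theorem B]{Bea} and \cite[Proposition 4.8 and Section 6]{AC2}.

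Let $\cA,\cB$ be Steiner bundles on $\p{n+1}$, $n\ge2$. By definition $h^i\big(\cB(-1)\big)=h^{i+1}\big(\cB(-2)\big)=0$ for $i=0,1$. Tensoring the sequence of Proposition \ref{pMatrix} with $\cB(-1)$, we obtain
\begin{equation}
\label{Tensor}
h^0\big(\cA\otimes\cB(-1)\big)=h^1\big(\cA\otimes\cB(-1)\big)=0.
\end{equation}
Suppose that $\cE$ and $\cE_0$ have resolutions of the form \eqref{seqMain}, by Steiner bundles $\cG,\cF$ and $\cG_0,\cF_0$. By \eqref{Tensor} the map $\Hom(\cF^\vee,\cF_0^\vee)\to\Hom(\cF^\vee,\cE_0)$ is bijective, so every morphism $\cE\to\cE_0$ has a unique lift $\cF^\vee\to\cF_0^\vee$. By uniqueness, mutually inverse isomorphisms have mutually inverse lifts. In particular \eqref{seqMain} is unique up to isomorphism.

\begin{proof}[Proof of Theorem \ref{tPfaffian}]
Start from \eqref{seqMain} and put $\varphi^T:=\varphi^\vee(-1)\colon\cF(-1)\to\cG^\vee$. Since $f$ annihilates $\cE$, the rational map $f\varphi^{-1}$ is regular. So is its transpose
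$$
\psi:=f(\varphi^T)^{-1}\colon\cG^\vee\lra\cF(d-1).
$$
The map $q^\vee$ identifies $\cE^\vee(d-1)$ with the kernel of $\varphi^T\colon\cF(d-1)\vert_X\to\cG^\vee(d)\vert_X$. For local sections, $\varphi^Ts=fv$ is equivalent to $s=\psi v$, and $\psi v=fs$ is equivalent to $v=\varphi^Ts$. Therefore $\psi$, taken modulo $f$, gives an exact sequence
$$
0\lra\cF(-1)\overset{\varphi^T}{\lra}\cG^\vee\lra\cE^\vee(d-1)\lra0.
$$

Lift $\eta$ to an isomorphism $u\colon\cF^\vee\to\cG^\vee$ and put $B:=\psi u\in H^0\big(\cF\otimes\cF(d-1)\big)$. Its restriction to $X$ is $q^\vee\eta q$, which is $\varepsilon$--symmetric. So $B^T-\varepsilon B$ is $f$ times a section of $\cF\otimes\cF(-1)$, and it vanishes by \eqref{Tensor}. It follows that
$$
fB^{-1}=u^{-1}\varphi^T\colon\cF(-1)\lra\cF^\vee
$$
is $\varepsilon$--symmetric. It is injective with cokernel $\cE^\vee(d-1)\cong\cE$, so it can replace $\varphi$.
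\end{proof}

We conclude with the existence of Steiner pfaffian representations of smooth surfaces, first proved in \cite[Proposition 6.2]{AC2}. We produce the required bundle by the classical Serre construction, in the following form \cite[Theorem 5.1.1]{HL}. Let $L$ be a line bundle and $Z$ a finite set of reduced points on a smooth complex projective surface $X$. Suppose that every section of $L\otimes\omega_X$ vanishing at all but one of the points of $Z$ vanishes on $Z$. Then there is an extension $0\to\cO_X\to\cE\to\cI_Z\otimes L\to0$ with $\cE$ locally free.

\begin{corollary}
Let $X=\{f=0\}\subseteq\p3$ be a smooth complex surface of degree $d\ge2$.

Then $f=\pf(\varphi)$ for a skew--symmetric $\varphi\colon\cF(-1)\to\cF^\vee$, where $\cF$ is a Steiner bundle of rank $2d+\frac13(d-2)(d-3)(5d+1)$.
\end{corollary}
\begin{proof}
Put $\ell:=h^0\big(\cO_X(2d-5)\big)=\binom{2d-2}3-\binom{d-2}3$ and let $Z$ consist of $\ell+1$ general points of $X$. No non--zero section of $\cO_X(2d-5)\cong\omega_X(d-1)$ vanishes on $\ell$ of them. So there is a rank two bundle $\cE$ with
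$$
0\lra\cO_X\lra\cE\lra\cI_Z(d-1)\lra0.
$$
We have $h^0\big(\cI_Z(d-2)\big)=0$: this is clear for $d=2$, and for $d\ge3$ it follows from $d-2\le2d-5$. Hence $h^0\big(\cE(-1)\big)=0$.

The wedge product gives a skew--symmetric isomorphism $\cE\cong\cE^\vee(d-1)$, so $h^i\big(\cE(-1)\big)=h^{2-i}\big(\cE(-2)\big)$ by Serre duality. Thus $\cE$ is an $h$--instanton with quantum number
$$
k=-\chi\big(\cE(-1)\big)=\ell+1-\binom d3-\binom{d+1}3=\frac{(d-2)(d-3)(5d+1)}6.
$$
Theorem \ref{tPfaffian} gives a skew--symmetric $\varphi$ of size $2d+2k$ with $\pf(\varphi)^2=\det(\varphi)=f^2$.
\end{proof}

For $d\ge5$ this size is below the upper bound in \cite[Proposition 6.2]{AC2}. It is not optimal in general, since every smooth quartic is the pfaffian of an $8\times8$ matrix of linear forms \cite[Corollary 1.2]{CKM}.

\end{document}
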